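# Growth rates of almost-fair repeated games with incomplete information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all orders of growth of the value in finite almost-fair repeated games with two states and incomplete information on one side. Besides the known bounded and $\sqrt N$ regimes, there are rational powers, certain powers with logarithmic corrections, $\log N$, $\log\log N$, and every level $\log^*N,\log^{**}N,\dots$ of the inverse Ackermann hierarchy. Nothing else occurs. For any number of states we give necessary and sufficient conditions for bounded values and for $\sqrt N$ growth. We also disprove Sandomirskiy's conjecture that the piecewise property characterizes bounded values.

## 1. Introduction

Let $I,J,K$ be finite sets and let $A^k$, $k\in K$, be $I\times J$ matrices. A state $k$ is drawn from $p\in\Delta=\Delta(K)$ and told only to Player 1, the maximizer. The game $A^k$ is then played $N$ times. Actions are observed and payoffs are not. Let $V_N(p)$ be the value for the **sum** of the stage payoffs. Put
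$$A^q=\sum_k q_kA^k,\qquad g(q,y)=\max_{i\in I}(A^qy)_i\quad(y\in\Delta(J)),$$
for $q$ in the affine hull of $\Delta$. The game is *almost-fair* if $\min_y g(q,y)=0$ for all $q\in\Delta$. We assume this throughout, and call $y$ *optimal at $q$* if $g(q,y)=0$.

The functions $V_N$ are concave and Lipschitz, and $0\le V_N\le V_{N+1}$. Let $\bar V_N=\max_pV_N(p)$. Concavity gives $(\min_kp_k)\bar V_N\le V_N(p)\le\bar V_N$. Thus all priors in the relative interior $\Delta^\circ$ have the same order of growth.

### Previous results

Aumann and Maschler [1] proved $\bar V_N=O(\sqrt N)$. Zamir [14] showed that this order is attained, and Mertens–Zamir [9] and De Meyer [4] studied classes of such games. Examples with bounded values are due to Domansky–Kreps [7], De Meyer–Marino [5] and Domansky [6].

The strongest general results I know are those of Sandomirskiy [12]. Call a game *piecewise* if some finite set of strategies of Player 2 contains an optimal strategy at every prior. He proved:

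* If $Q$ strategies suffice, then $\bar V_N\le Q\max|A^k_{ij}-A^{k'}_{ij}|$. As he notes, boundedness also follows from Perchet–Mannor [11].
* If the optimal strategy is unique along a segment of priors and takes infinitely many values there, then $\bar V_N\asymp\sqrt N$.

He conjectured that the piecewise property is necessary for boundedness. He also asked about the role of uniqueness, and whether an almost-fair game can have unbounded values of order smaller than $\sqrt N$. Logarithmic error terms were known outside the almost-fair class [14].

### New results

For integers $k\ge0$ put $E_0(k)=2^k$ and $E_r(k)=E_{r-1}^{\circ k}(1)$, where $\circ k$ denotes $k$-fold iteration. Let
$$L_r(x)=\min\{k\ge0:E_r(k)\ge x\}.$$
Thus $L_1=\log^*$, $L_2=\log^{**}$, and so on.

**Theorem 1 (all rates for two states).** *Let $|K|=2$. Either $\bar V_N$ is bounded, or it has the order of exactly one of the following:*

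1. *$L_r(N)$, with $1\le r\le|I|$;*
2. *$\log\log N$;*
3. *$\log N$;*
4. *$N^\theta$, with $\theta\in\mathbb Q\cap(0,\frac12]$;*
5. *$N^\theta(\log N)^{1-\theta}$, with $\theta\in\{\frac14,\frac18,\frac1{16},\dots\}$.*

*Each of these orders, including $L_r$ for every $r\ge1$, occurs in a finite almost-fair game with two states.*

For $\lambda\ge0$, say that a bounded convex function $F$ on $\Delta^\circ$ **$\lambda$-covers** $p\in\Delta^\circ$ if there are a strategy $y$ and an affine function $\ell\le F$ with $\ell(p)=F(p)$ such that
$$g(q,y)\le\lambda+F(q)-\ell(q)\qquad\text{for all }q\in\Delta^\circ .$$
Write $\operatorname{osc}F=\sup F-\inf F$.

For two states, identify $\Delta$ with $[0,1]$. A *germ* is a point $p_0$ together with a direction $\pm$ pointing into $[0,1]$. For a germ and $0<t<b$ with $p_0\pm b\in[0,1]$, put
$$\kappa_b(t)=\inf\Big\{c\ge0:\ \exists y\ \forall q\in[0,b]\quad g(p_0\pm q,y)\le c\,\frac{(q-t)^2}{q+t}\Big\}\in[0,\infty].$$

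**Theorem 2 (bounded values).**

*(a) For any $K$, the values are bounded if and only if some bounded convex $F$ $0$-covers every point of $\Delta^\circ$. In that case $\sup_N\bar V_N$ is the least oscillation of such an $F$. The game is piecewise if and only if $F$ can be chosen piecewise affine.*

*(b) For any $K$, if the values are bounded, then almost every prior has a neighborhood on which a single strategy is optimal.*

*(c) There is a non-piecewise $3\times2$ game with two states and bounded values.*

*(d) For $|K|=2$, the values are bounded if and only if each germ admits $b>0$ such that, as $t\downarrow0$,*
$$\kappa_b(t)\to0\ \text{ if }0<p_0<1,\qquad t\,\kappa_b(t)\to0\ \text{ if }p_0\in\{0,1\}.$$

The condition in (d) is a first-order formula in the payoffs, so it is decidable for rational payoffs.

For $p\in\Delta$ and a linear space $T$ of directions parallel to $\Delta$, define
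$$\Theta(p,T,r)=\frac1r\min_y\max_{v\in T,\ |v|\le r}g(p+v,y),\qquad \chi(p,T)=\limsup_{\Delta\ni p'\to p,\ r\downarrow0}\Theta(p',T,r).$$

**Theorem 3 (square-root growth, any $K$).** *If there is a nonempty semialgebraic $C^1$ manifold $M\subset\Delta$ with $\chi(p,T_pM)>0$ for every $p\in M$, then $\bar V_N\asymp\sqrt N$. Otherwise $\bar V_N=O(N^{1/2-\varepsilon})$ for some $\varepsilon>0$.*

Duplicating states shows that all rates in Theorem 1 occur for every $|K|\ge2$. We do not claim that the list is complete for $|K|\ge3$.

We use standard semialgebraic geometry [3]: quantifier elimination, selection, generic continuity and dimension theory. In particular, a semialgebraic function tending to $0$ as $t\downarrow0$ is $O(t^\varepsilon)$ for some $\varepsilon>0$. The symbols $\lesssim,\gtrsim,\asymp$ hide positive constants.

## 2. A variational formula

The standard recursion [1, 8] is
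$$V_{N+1}(p)=\min_y\max\sum_{i\in I}\pi_i\big[(A^{p_i}y)_i+V_N(p_i)\big],\qquad V_0=0,$$
where the maximum is over convex decompositions $p=\sum_i\pi_ip_i$. Since $V_N$ is concave, posteriors with the same best row can be merged. Hence
$$V_{N+1}(p)=\min_y\operatorname{Cav}[g(\cdot,y)+V_N](p),\tag{1}$$
where Cav denotes the least concave majorant on $\Delta$.

For $U\subset\Delta^\circ$, let $w_U(\lambda)$ be the infimum of $\operatorname{osc}F$ over all $F$ that $\lambda$-cover almost every point of $U$. Put $w=w_{\Delta^\circ}$. Adding a bounded convex function to $F$ preserves covering. So $w_U$ is monotone and subadditive in $U$, and it is nonincreasing in $\lambda$.

Part (a) of the next lemma is the supersolution method of [5, 12]. The minimax step in (b) is a form of De Meyer's duality [4].

**Lemma 4.**

*(a) If $F$ $\lambda$-covers a dense set, then $\bar V_N\le N\lambda+\operatorname{osc}F$.*

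*(b) Let $F_N=-\frac1N\sum_{n<N}V_n$. For every affine $\ell\le F_N$ there is $y$ with $g(\cdot,y)\le\bar V_N/N+F_N-\ell$ on $\Delta$.*

*Consequently,*
$$\bar V_N\le\inf_{\lambda>0}\big(N\lambda+w(\lambda)\big)\le2\bar V_N.\tag{2}$$

*Proof.* (a) We show by induction that $V_n\le n\lambda+\sup F-F$ on $\Delta^\circ$. If $p$ is covered using $y$ and $\ell$, the induction hypothesis gives
$$g(\cdot,y)+V_n\le(n+1)\lambda+\sup F-\ell$$
on $\Delta^\circ$, hence on $\Delta$. By (1), the claim for $n+1$ holds at $p$. It extends to $\Delta^\circ$ by continuity.

(b) Fix $p$. Let $\bar y$ be the average of minimizers in (1) for $V_1(p),\dots,V_N(p)$. Convexity of $g$ in $y$ gives
$$\operatorname{Cav}[g(\cdot,\bar y)-F_N](p)\le\frac1N\sum_{n<N}V_{n+1}(p)=\frac{V_N(p)}N-F_N(p).$$
Thus $H(p,y)=\operatorname{Cav}[g(\cdot,y)-F_N](p)+\ell(p)$ satisfies $\min_yH(p,y)\le\bar V_N/N$ for all $p$. The function $H$ is concave and upper semicontinuous in $p$, and convex and continuous in $y$. By the minimax theorem, one $y$ works for all $p$.

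Finally, $\operatorname{osc}F_N\le\bar V_N$, which gives (2). ∎

**Proof of Theorem 2(a)–(c).** (a) Sufficiency is Lemma 4(a). If the values are bounded, then $F_N$ decreases to $F=-\lim V_N$, and $\operatorname{osc}F\le\sup_N\bar V_N$. Take $\ell$ supporting $F$ at $p$ and apply Lemma 4(b) for each $N$. A limit point of the resulting strategies shows that $F$ $0$-covers $p$.

In a piecewise game with strategies $y^1,\dots,y^Q$, take $F=\sum_jg(\cdot,y^j)$. This also recovers the bound of [12]. Conversely, let $F$ be piecewise affine. A strategy covering an interior point of one of its linearity domains is optimal on that whole closed domain.

(b) By Alexandrov's theorem, $F(q)-\ell(q)=O(|q-p|^2)$ at almost every $p$. For the covering strategy $y$, each affine function $(A^qy)_i$ is therefore negative at $p$ or identically zero. So $y$ is optimal near $p$.

(c) Take
$$A^0=\begin{pmatrix}0&0\\0&-1\\0&1\end{pmatrix},\qquad A^1=\begin{pmatrix}0&0\\1&0\\-2&-1\end{pmatrix}.$$
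Let $q$ be the probability of state 1 and $y$ that of the second column. Then $g(q,y)=\max(0,q-y,y-2q)$, so $y$ is optimal exactly on $[y/2,y]$. The game is almost-fair and not piecewise.

For $0<p\le\frac12$ and $x=q/p$,
$$g(q,3p/2)=p\max(0,x-\tfrac32,\tfrac32-2x)\le Cp(x\log x-x+1),$$
because the maximum vanishes near $x=1$ and grows linearly. So $Cq\log q$ $0$-covers $(0,\frac12]$. The function $g(\cdot,1)$ $0$-covers $[\frac12,1)$. Apply (a) to their sum. ∎

## 3. Two states: power rates

In Sections 3–6 the priors form an interval of length at most 1, and payoffs are scaled so that every row has slope in $[-1,1]$.

Fix a germ, and choose the coordinate $q$ so that it is the right-hand germ at $0$. Put $d=1$ if $0$ is an endpoint of the interval of priors, and $d=0$ otherwise. Let $U=(0,\rho)$, where $\rho$ is sufficiently small; in particular, $4\rho$ is an interior prior. We study $w_U(\lambda)$ as $\lambda\downarrow0$.

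Let $F$ be convex, with second derivative measure $\mu$. At a differentiability point $t$ put
$$D(q,t)=F(q)-F(t)-F'(t)(q-t)=\int_{x\text{ between }t\text{ and }q}|q-x|\,d\mu(x).$$
Covering $t$ means that $g(\cdot,y)\le\lambda+D(\cdot,t)$ for some $y$. We use three basic facts.

First,
$$\int_{(0,4\rho]}x^d\,d\mu\lesssim\operatorname{osc}F.\tag{3}$$
Indeed, slopes of $F$ at fixed interior points are $O(\operatorname{osc}F)$, and $\int_{(0,c]}x\,d\mu=F(0+)-F(c)+cF'_+(c)$.

Second, given a locally finite measure $\mu$ on $(0,1]$, set
$$F_\mu(q)=(-q)_++(q-\lambda)_++\int_{[\lambda/2,1]}(x-q)_+\,d\mu(x).$$
Then
$$\operatorname{osc}F_\mu\le2+\int_{[\lambda/2,1]}x^d\,d\mu.\tag{4}$$
The first two terms of $F_\mu$ $\lambda$-cover every $t\in(0,\lambda)$, because $g(q,y)\le|q-t|$ when $y$ is optimal at $t$.

Third, let $\pi$ be a finite measure and $\tau>0$. By the weak-type Hardy–Littlewood inequality, a positive-measure set of points $t\in(\tau,2\tau)$ satisfies
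$$\pi[t-\eta,t+\eta]\le C\|\pi\|\,\eta/\tau\qquad\text{for all }\eta>0,\tag{5}$$
with an absolute constant $C$.

Write row $i$ as $\alpha_i(t,y)+\beta_i(y)(q-t)$. Call $s\in[0,t]$ *feasible* at $(t,\lambda)$ if some $y$ satisfies
$$\alpha_i(t,y)+s\beta_i(y)^2\le\lambda\qquad(i\in I).\tag{6}$$
For $s>0$ this says that $g(q,y)\le\lambda+(q-t)^2/(4s)$ for all real $q$. Let $\sigma(t,\lambda)$ be the largest feasible $s$. Then $\min(t,\lambda)\le\sigma(t,\lambda)\le t$.

Let $\Gamma=\{0\}\cup\{1/(2^n-1):n\ge1\}$. The exponents in the next lemma are akin to those in error bounds for convex quadratic systems [13].

**Lemma 5.** *There is a function $h$ on $(0,\infty)$, possibly discontinuous, with finitely many affine pieces, rational slopes and breakpoints, and intercepts in $\Gamma$, with the following property. Define $\hat\sigma(\lambda^x,\lambda)=\lambda^{h(x)}$. Then for some $C$, all small $t,\lambda$, and all $t'\in[t/2,2t]$,*
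$$C^{-1}\hat\sigma(t',\lambda/C)\le\sigma(t,\lambda)\le C\hat\sigma(t',C\lambda).\tag{7}$$

*Proof.* **Elimination.** Extend $\alpha_i,\beta_i$ linearly to $z\in\mathbb R^J$ and consider
$$z\ge0,\qquad s\le\sum_jz_j,\qquad\alpha_i(t,z)+v_i\le\varepsilon,\qquad\pm\beta_i(z)\le u_i.\tag{8}$$
A number $s\in(0,t]$ is feasible if and only if (8) has a solution with $u\in[0,1]^I$, $v_i=u_i^2$ and $\varepsilon=\lambda s$. In one direction take $z=sy$ and $u_i=|\beta_i(z)|$. In the other take $y=z/\sum_jz_j$.

Eliminate $z$ from the linear system (8) by Fourier–Motzkin elimination. A polynomial in $t$ has constant sign for small $t>0$, so the same steps work for all small $t$. Each resulting inequality is a nonnegative combination of those in (8). Feasibility is therefore equivalent to the existence of $u\in[0,1]^I$ satisfying finitely many inequalities
$$as+\sum_ia_iu_i^2\le b\lambda s+\sum_ib_iu_i,\qquad b=\sum_ia_i.\tag{9}$$
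The coefficients are polynomials in $t$ that are nonnegative for small $t>0$.

**Passing to monomials.** Replace each nonzero coefficient in (9) by $t^k$, where $k$ is its order of vanishing. Replace the sum on each side by a maximum. Keep the constraints $0\le s\le t$ and $0\le u_i\le1$. For $t,\lambda\in(0,1)$, let $\hat\sigma(t,\lambda)$ be the largest $s$ in this monomial system.

A solution of either system satisfies the other system's inequalities, at any parameter within a factor 2 of $t$, once their right sides are multiplied by a fixed $c\ge2$. Then $(s/c^2,u/c)$ solves the other system with $c\lambda$ in place of $\lambda$. This proves (7).

The monomial system is invariant under raising $t,\lambda,s,u_i$ to a common positive power. Hence $\hat\sigma>0$ everywhere, and $\hat\sigma(\lambda^x,\lambda)=\lambda^{h(x)}$ for a function $h$.

**The exponents.** The solution set is compact and closed under coordinatewise maxima, so it has a largest element $(s,u)$. There, each variable either equals its upper bound or has a left-hand term equal to the right side of some inequality. Otherwise it could be increased.

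Since $a_i\ne0$ implies $b\ne0$, all $u_i$ are positive. After taking logarithms, the system is a Boolean combination of rational linear inequalities. So $h$ has finitely many rational affine pieces.

At the largest solution, each $u_i$ satisfies one of
$$u_i=1,\qquad u_i^2=t^k\lambda s,\qquad u_i^2=t^ku_j,$$
and $s$ satisfies one of
$$s=t,\qquad s=t^k\lambda s,\qquad s=t^ku_j.$$
The integers $k$ range over a fixed finite set. Follow these equations starting from $s$. If we reach an upper bound, or enter a cycle among the $u_i$, then $s=t^a$. Otherwise we return to $s$ after visiting $n\le|I|$ of the $u_i$, and
$$s=t^a(\lambda s)^{2^{-n}}.$$
In both cases $a$ lies in a fixed finite set of rationals. The case $n=0$ forces $t^a\lambda=1$, which holds for only finitely many $x$. For $n\ge1$ we get $s=t^{a'}\lambda^{1/(2^n-1)}$. Thus the intercepts lie in $\Gamma$. ∎

Define
$$\Phi(\lambda)=\int_\lambda^\rho\frac{t^d\,dt}{\sigma(t,\lambda)}.$$

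**Proposition 6.** *Either $\Phi\asymp\lambda^{-\gamma}$ with $\gamma\in\mathbb Q\cap[0,1]$, or $\Phi\asymp\lambda^{-\gamma}\log(1/\lambda)$ with $\gamma\in\Gamma\setminus\{1\}$. Moreover,*
$$1+w_U\asymp\Phi\quad(d=1),\qquad\log(1/\lambda)+w_U\asymp\Phi\quad(d=0).$$

*Proof.* First replace $\sigma$ by $\hat\sigma$. Each piece of $h$ contributes an integral of $\lambda^{-\gamma_0}t^a\,dt/t$, with $\gamma_0\in\Gamma$. Its limits are rational powers of $\lambda$, up to constants. If $a\neq0$, this integral has the order of a rational power of $\lambda$. If $a=0$, it has order $\lambda^{-\gamma_0}\log(1/\lambda)$.

Changing $\lambda$ or the limits of integration by constant factors does not change the order of the total. By (7), this order is also that of $\Phi$. The bounds $1\lesssim\Phi\le1/\lambda$ complete the first assertion.

*Upper bound.* Let $\mu$ have density $2C/\hat\sigma(x,\lambda/C)$ on $[\lambda/2,2\rho]$. For $t\in[\lambda,\rho)$, this density is at least $2/\sigma(t,\lambda)$ on $[t/2,3t/2]$. So $D(q,t)\ge(q-t)^2/\sigma(t,\lambda)$ on that interval. Outside it, the slope of $D$ has absolute value at least $t/\sigma\ge1$. Since $g$ is 1-Lipschitz, (6) shows that $F_\mu$ covers $t$. By (4), $w_U\lesssim\Phi$.

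*Lower bound.* Let $F$ cover almost all of $U$, let $\mu=F''$, and let $\tau\le\rho/2$. Apply (5) to the restriction of $\mu$ to $[\tau/2,3\tau]$. We obtain a covered differentiability point $t\in(\tau,2\tau)$ with
$$D(t+\eta,t)\le c\eta^2\quad(|\eta|\le\tau/2),\qquad c=\frac{1+C\mu[\tau/2,3\tau]}\tau .$$
Evaluating row $i$ at $\eta=\beta_i/(2c)$ shows that $1/(4c)$ is feasible. By (7),
$$\int_\tau^{2\tau}\frac{x^d\,dx}{\hat\sigma(x,C\lambda)}\lesssim\tau^d\big(1+\mu[\tau/2,3\tau]\big).$$
Sum over $\tau=2^{-k}\rho\ge\lambda/2$, $k\ge1$, and use (3). This gives $\Phi\lesssim\sum\tau^d+\operatorname{osc}F$. The sum has order $1$ if $d=1$ and $\log(1/\lambda)$ if $d=0$. It is $O(\Phi)$ because $\sigma\le t$. ∎

This settles endpoints. At interior points it remains to analyze rates below the logarithm.

## 4. Two states: slow rates

Let $g'(q,y)$ be the right derivative in $q$. It is nondecreasing, is at most $1$, and takes at most $|I|$ values. Call $y$ **$(t,\delta,\lambda)$-flat** if
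$$g(q,y)\le\lambda+\delta(q-t)^2/t\qquad(0\le q\le2t).$$

**Lemma 7 (construction).** *Let $t\in[\lambda,\rho)$ and let $y$ be $(t,\delta,\lambda)$-flat. Suppose that $\mu\ge(8\delta/t)\,dx$ on $[t/2,2t]$, and that $g'(q,y)\le\mu(t,q]$ for all $q\ge2t$. If $F_\mu$ is differentiable at $t$, then it $\lambda$-covers $t$.*

*Proof.* On $[t/2,2t]$ we have $D(q,t)\ge4\delta(q-t)^2/t$. On $[0,t/2]$ we have $D(q,t)\ge D(t/2,t)\ge\delta t$. Hence $g\le\lambda+D$ on $[0,2t]$. The term $(-q)_+$ extends this inequality to the left. The slope assumption extends it to the right. ∎

The density assumption gives $\mu(t,2t]\ge8\delta$. So the slope assumption is automatic wherever $g'\le8\delta$.

**Corollary 8.** *If $t^d\kappa_b(t)\to0$ for some $b$, then $w_U$ is bounded for small $\rho$.*

*Proof.* By semialgebraicity, $\kappa_b(t)<\delta:=t^{\varepsilon-d}$ for some $\varepsilon>0$ and all small $t$. The corresponding strategy is $(t,\delta,0)$-flat. For $2t\le q\le b/2$ it satisfies $g'(q,y)\le g(2q,y)/q\le2\delta$. Apply Lemma 7 and (4), with $\mu$ equal to $Cx^{\varepsilon-d-1}dx$ plus a unit atom at $b/2$. ∎

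For the rest of this section, $d=0$.

**Lemma 9 (sampling).** *Suppose $F$ $\lambda$-covers almost all of $U$. There is a nonatomic measure $\nu$ on $(0,\infty)$, of mass $O(1+\operatorname{osc}F)$, with the following property. For every $\tau\in[\lambda,\rho/2]$ there are $t\in(\tau,2\tau)$ and a $(t,\nu[\tau,2\tau],\lambda)$-flat strategy $y$ with*
$$g'(b,y)\le\nu[\tau,b]\qquad(2\tau\le b\le\rho).$$

*Proof.* Let $\mu$ be the restriction of $F''$ to $(0,4\rho]$. For a large constant $C_0$, put
$$d\nu(z)=\frac{C_0}{z^2}\Big(\lambda\mathbf 1_{z\ge\lambda}+\int_{(0,4z]}x\,d\mu(x)\Big)dz.$$
Its mass is $C_0(1+4\|\mu\|)$, which is controlled by (3). By Fubini's theorem, for $b\ge2\tau$,
$$\nu[\tau,b]\ge C_0\Big(\frac\lambda b+\frac12\int_{(0,2b]}\min(1,x/\tau)\,d\mu(x)\Big).\tag{10}$$

Let $\pi=\min(1,x/\tau)\mu$ on $(0,4\tau]$. Choose a covered differentiability point $t$ satisfying (5), with covering strategy $y$.

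For $0\le q\le x\le t$ we have $x-q\le(t-q)x/t$, and $x/t\le\min(1,x/\tau)$. On $[t,2t]$ the measures $\pi$ and $\mu$ agree. Hence, for $q\in[0,2t]$,
$$D(q,t)\le|q-t|\;\pi\big[t-|q-t|,\,t+|q-t|\big]\le2C\|\pi\|(q-t)^2/t.$$
Together with (10) at $b=2\tau$, this gives flatness. Finally,
$$g'(b,y)\le g(2b,y)/b\le\lambda/b+2\mu(t,2b]\le\nu[\tau,b].\qquad∎$$

For an integer $C\ge2$, define the *cusp*
$$\Omega_C=\{x\in\mathbb R^n:\ 0<x_1\le1/C,\quad0<x_{l+1}\le x_l^C\ \ (l<n)\}.$$
Cusps shrink as $C$ increases. Every polynomial has constant sign on $\Omega_C$ for large $C$, because the monomial whose exponent vector $(e_n,\dots,e_1)$ is lexicographically least dominates the others. So every semialgebraic set either contains a cusp or is disjoint from a cusp. Call it *large* or *small*, respectively.

Consider the following semialgebraic sets.

* $X_0$ consists of the $(\delta,t,\lambda)$ for which some $(t,\delta,\lambda)$-flat $y$ has $g'(t/\delta,y)\le\delta$.
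* For $r\ge1$, $X_r$ consists of the $(\delta_1,b_1,\dots,\delta_r,b_r,t,\lambda)$ for which some $(t,\delta_r,\lambda)$-flat $y$ has $g'(b_l,y)\le\delta_l$ for all $l$.
* $X_\infty$ consists of the $(b,\delta,t,\lambda)$ for which some $(t,\delta,\lambda)$-flat $y$ has $g'(b,y)\le\delta$.

The order of the coordinates matters: it is the only difference between $X_1$ and $X_\infty$.

Put $\Lambda_0=\log_2\log_2$ and $\Lambda_r=L_r$ for $r\ge1$. The identity $E_r(k+1)=E_{r-1}(E_r(k))$ gives $L_r(x)\le1+L_r(L_{r-1}(x))$ and $L_r\le L_{r-1}$. It follows that, for fixed $C$ and $x,z\ge2$,
$$\Lambda_r(x^C)\le\Lambda_r(x)+O(1),\qquad\Lambda_r(z)\le x^C\ \Longrightarrow\ \Lambda_{r+1}(z)\le\Lambda_{r+1}(x)+O(1).\tag{11}$$

**Proposition 10.** *For sufficiently small $\rho$ the following hold.*

*(a) If $X_0$ is small, then $w_U\gtrsim\log(1/\lambda)$. If it is large, then $w_U\lesssim\Lambda_0(1/\lambda)$.*

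*(b) Let $r\ge1$. If $X_r$ is small, then $w_U\gtrsim\Lambda_{r-1}(1/\lambda)$. If it is large, then $w_U\lesssim\Lambda_r(1/\lambda)$.*

*(c) If $X_{|I|+1}$ is large, then $\kappa_b(t)\to0$ for some $b>0$.*

*Proof.* In each case take $C$ large enough for the relevant cusp. For lower bounds also take $1/C\le\rho$. It then suffices to bound from below the mass of the measure $\nu$ in Lemma 9.

**(a), lower bound.** Put $\delta=1/C$. For a fixed small $\tau_0$ and every $\tau\in[\lambda^{1/C},\tau_0]$, we have $\nu[\tau,2C\tau]>\delta$. Otherwise Lemma 9 would give a point of $X_0\cap\Omega_C$. There are $\gtrsim\log(1/\lambda)$ disjoint intervals of this form.

**(a), upper bound.** Use $\delta=t^{1/C}$ and put $c=C/(C-1)$. Let $\mu$ be a large multiple of $x^{1/C-1}dx$, plus unit atoms at the points $2^{-c^k}$, $k\ge0$. For small $t$, the interval $(t,t/\delta]=(t,t^{1/c}]$ contains an atom. So Lemma 7 applies, and $\mu[\lambda/2,1]=O(\log\log(1/\lambda))$.

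**(b), lower bound.** For $0<b\le\frac12$ define
$$f_r(b)=b^{C+1},\qquad f_l(b)=f_{l+1}^{\circ\lceil b^{-C}\rceil}(b^{C^2})\quad(1\le l<r).$$

*Claim.* If $(\delta_1,b_1,\dots,\delta_l,b_l)\in\Omega_C$ and $f_l(b_l)\ge\lambda^{1/C}$, then $\nu[f_l(b_l),b_k]>\delta_k$ for some $k\le l$.

We use downward induction on $l$. For $l=r$, apply Lemma 9 with $\tau=f_r(b_r)$. Failure of the claim would give a point of $X_r\cap\Omega_C$.

For $l<r$, put $n=\lceil b_l^{-C}\rceil$ and $c_j=f_{l+1}^{\circ j}(b_l^{C^2})$. For each $0\le j<n$, apply the claim for $l+1$ with $\delta_{l+1}=b_l^C$ and $b_{l+1}=c_j$. If it ever returns $k\le l$, we are done. Otherwise $\nu[c_{j+1},c_j]>b_l^C$ for all $j<n$. Summing gives $\nu[f_l(b_l),b_l]>1>\delta_l$. This proves the claim.

Next, uniformly in $b$,
$$\Lambda_{r-l}(1/f_l(b))\le\Lambda_{r-l}(1/b)+O(1).\tag{12}$$
This is clear for $l=r$. If it holds for $l+1$, then
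$$\Lambda_{r-l-1}(1/f_l(b))\le\Lambda_{r-l-1}(b^{-C^2})+O(b^{-C}).$$
The right side is bounded by a fixed power of $1/b$, so (11) gives (12) for $l$.

The claim for $l=1$ gives $\nu[f_1(b),b]>1/C$ whenever $b\le C^{-C}$ and $f_1(b)\ge\lambda^{1/C}$. Iterate $f_1$ starting from $C^{-C}$. By (11) and (12), there are $\gtrsim\Lambda_{r-1}(1/\lambda)$ steps before the iterates pass $\lambda^{1/C}$. Each step contributes mass at least $1/C$.

**(b), upper bound.** Put $B=C^{2r+1}$. Suppose $2\le x_1\le\dots\le x_r$ and $t\le x_r^{-B}$. Use the cusp with $\delta_l=x_l^{-C^{2l-1}}$ and $b_l=x_l^{-C^{2l}}$. For every $\lambda>0$ we obtain a $(t,x_r^{-2},\lambda)$-flat strategy $y$ with
$$g'(x_l^{-B},y)\le x_l^{-2}\qquad(1\le l\le r).\tag{13}$$

We choose the $x_l$ from nested grids, in the spirit of inverse Ackermann constructions for range queries [2]. Define $G_1\subset\dots\subset G_r$, each starting at 2, as follows. The successor of $x$ in $G_r$ is $2^x$. The successor of $x$ in $G_{l-1}$ is the $x$-th element of $G_l$ after $x$.

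Inductively, the successor of $x$ in $G_l$ is at least $E_{r-l}(x)$. So the $k$-th element of $G_1$ is at least $E_r(k)$.

For $l\ge2$, the *parent* of $x\in G_l$ is the largest element of $G_{l-1}$ not exceeding $x$. Each $z\in G_{l-1}$ has exactly $z$ children. Let $\mu$ be the sum of:

* a unit atom at $x^{-B}$ for each $x\in G_1$;
* an atom of mass $z^{-2}$ at $x^{-B}$ for each $l\ge2$ and each $x\in G_l$ with parent $z$;
* the measure $16x^{-2}\,dq/q$ on $[2^{-Bx-1},2x^{-B}]$ for each $x\in G_r$.

The last two groups have total mass $O(\sum_{x\in G_r}1/x)<\infty$. Therefore $\mu[\lambda/2,1]\le L_r(1/\lambda)+O(1)$.

Given $t<2^{-B}$, let $x_l$ be the largest element of $G_l$ with $x_l^{-B}>t$. Then $x_{l-1}$ is the parent of $x_l$. Take $y$ from (13). The third group of measures supplies the density required in Lemma 7. It also gives the slope condition for $q\le x_r^{-B}$.

For larger $q$, let $l$ be least with $x_l^{-B}\le q$. Then $g'(q,y)\le x_{l-1}^{-2}$, where $x_0=1$. This bound is the mass of the level-$l$ atom at $x_l^{-B}\in(t,q]$. Lemma 7 and (4) finish the proof of (b).

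**(c).** Suppose $X_\infty$ is small. Take a cusp point of $X_{|I|+1}$, with witness $y$. For $l\le|I|$, the point $(b_l,\delta_{l+1},t,\lambda)$ lies in the cusp avoided by $X_\infty$, and $y$ is $(t,\delta_{l+1},\lambda)$-flat. Hence
$$g'(b_l,y)>\delta_{l+1}\ge g'(b_{l+1},y).$$
This gives $|I|+1$ different slopes, a contradiction. So $X_\infty$ is large.

Take $b=1/C$ and $\delta=t^{1/C}$. For small $t$ and all sufficiently small $\lambda$, a witness for $X_\infty$ is flat and satisfies $g(q,y)\le\lambda+\delta(q-t)$ on $[2t,b]$. Therefore
$$g(q,y)\le\lambda+3\delta\,\frac{(q-t)^2}{q+t}\qquad(0\le q\le b).$$
Let $\lambda\downarrow0$ and use compactness of $\Delta(J)$. We get $\kappa_b(t)\le3t^{1/C}$. ∎

## 5. The classification and the boundedness criterion

**The list in Theorem 1 is complete.** At an endpoint, $1+w_U\asymp\Phi$ by Proposition 6. At an interior germ one of the following cases holds.

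1. $X_0$ is small. Then $w_U\asymp\Phi$, by Propositions 10(a) and 6.
2. $X_r$ is large and $X_{r+1}$ is small for some $0\le r\le|I|$. Then $w_U\asymp\Lambda_r(1/\lambda)$.
3. $X_{|I|+1}$ is large. Then $w_U$ is bounded, by Proposition 10(c) and Corollary 8.

By compactness, finitely many of these one-sided neighborhoods cover all but finitely many priors. Thus $1+w$ has the largest of the corresponding local orders.

Now apply (2). If $w\asymp\lambda^{-\gamma}(\log(1/\lambda))^e$, with $\gamma>0$ and $e\in\{0,1\}$, then balancing the two terms gives
$$\bar V_N\asymp N^\theta(\log N)^{e(1-\theta)},\qquad\theta=\frac\gamma{1+\gamma}.$$
When $e=1$, we have $\gamma=1/(2^n-1)$ with $n\ge2$, so $\theta=2^{-n}$.

If $w\asymp R(1/\lambda)$, with $R=\log$ or $R=\Lambda_r$, then $\bar V_N\asymp R(N)$. For the upper bound take $\lambda=1/N$. For the lower bound use
$$N\lambda+w(\lambda)\ge\min\big(\sqrt N,\ w(N^{-1/2})\big)$$
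and $R(\sqrt N)\asymp R(N)$. Finally, bounded $w$ gives bounded values. ∎

**Proof of Theorem 2(d).** Sufficiency follows from Corollary 8, compactness and (2).

Conversely, if the values are bounded, every $w_U$ is bounded by Theorem 2(a). At an interior germ only case 3 is possible, and Proposition 10(c) applies.

At an endpoint, $\Phi$ is bounded. Hence the first piece of $h$ is $h(x)=ax$ with $a<2$. For each small $t$, let $\lambda\downarrow0$ in (7) and (6). This yields $y$ with $g(q,y)\le Ct^{-a}(q-t)^2$. Use this bound for $q\le2t$, and $g(q,y)\le q-t$ for $q\ge2t$. We obtain $\kappa_b(t)\lesssim t^{1-a}+1$, so $t\kappa_b(t)\to0$. ∎

## 6. Every rate occurs

We describe a game by a list of rows. Each row is affine in $q$ and, separately, affine in a vector of variables ranging over a cube $[0,1]^m$.

This defines a finite game. The columns are the vertices of the cube, and a mixed strategy acts through its barycenter. The two states are the endpoints of the range of $q$. **We always include a zero row.** The game is then almost-fair if at each $q$ all rows can be made nonpositive.

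A germ on which a single $y$ is optimal has bounded $w_U$, since $g(\cdot,y)$ covers it. Also, a row satisfies the flatness inequality if it is nonpositive on $[t/2,2t]$ and at most $\delta t/4$ on $[0,t/2]$.

### The rate $L_r(N)$

Let $q\in[-\frac12,\frac12]$ and $y_0=1$. Take variables $y_1,\dots,y_{r+1},z$ and rows
$$qy_{l-1}-y_l\quad(1\le l\le r+1),\qquad y_{r+1}-qz.$$
For $q\le0$, setting all variables to zero is optimal. At $q>0$, take $z=1$ and $y_l=(cq)^l$, with $c>1$ close to $1$. All listed rows are then negative, so this strategy is optimal near $q$. Only the right-hand germ at $0$ matters.

*$X_r$ is large.* Given a point of a sufficiently narrow cusp, set
$$z=1,\qquad y_l=2b_ly_{l-1}\ \ (l\le r),\qquad y_{r+1}=2ty_r.$$
On $[0,2t]$ only the last row can be positive. Since $2ty_r\le\delta_rt/4$, flatness holds. At $q=b_l$ the first $l$ rows are negative. All other rows have slope at most $y_l\le2b_l\le\delta_l$.

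*$X_{r+1}$ is small.* A witness at a point of a sufficiently narrow cusp would have $g(0,y)\le2t$, and hence $g(b_l,y)\le2\delta_lb_l$. Row $l$ gives $y_l\ge b_l(y_{l-1}-2\delta_l)$. By induction $y_l\ge b_l^2$. But then
$$2t\ge g(0,y)\ge y_{r+1}\ge b_{r+1}^2,$$
which is false on the cusp.

Proposition 10(b) and (2) give $\bar V_N\asymp L_r(N)$. For $r=1$ this is a $4\times8$ game with values of order $\log^*N$.

### The rate $\log\log N$

Let $q\in[-\frac12,\frac12]$ and take the rows
$$q-y_1,\qquad\pm(qy_1-y_2)-y_3,\qquad y_3-qy_4,\qquad y_4-qz.$$
For $q\le0$, the zero vector is optimal. At $q>0$, the choice $(y_1,y_2,y_3,y_4,z)=(1,q,q^2/4,q/2,1)$ makes all listed rows negative. Again only the right-hand germ at $0$ matters.

*$X_0$ is large.* Take
$$y_1=2t/\delta,\quad y_2=ty_1,\quad y_3=\delta t^2/8,\quad y_4=\delta t/4,\quad z=1.$$
When $t\le\delta^4/8$,
$$y_1|q-t|-y_3\le\frac{y_1^2}{4y_3}(q-t)^2=8\delta^{-3}(q-t)^2\le\delta(q-t)^2/t.$$
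The other rows satisfy flatness by the observation above. At $q=t/\delta$ the first row is negative, and all other slopes are at most $y_1\le\delta$.

*$X_1$ is small.* As in the previous example, a witness at $(\delta,b,t,\lambda)$ has $y_1\ge b(1-2\delta)\ge b/2$. Evaluating the last two rows at $t$ gives $y_3\le t(t+\lambda)+\lambda\le3t^2$. Average the two middle rows at $q=t\pm bt/4$, respectively. Flatness gives
$$b^2t/8-3t^2\le\lambda+b^2t/16.$$
Thus $b^2\le64t$, which is false on a narrow cusp.

Hence $\bar V_N\asymp\log\log N$.

### The rates $\log N$ and $N^\theta$

Fix integers $b\ge0$ and $a\ge2b+2$. Let $q\in[0,\frac12]$ and $u_0=v_0=1$. Take the rows
$$qu_{l-1}-u_l\ \ (1\le l\le b),\qquad v_l-qv_{l-1}\ \ (1\le l\le a),\qquad\pm(qu_b-z)-v_a.$$
At $q=t>0$, the choice $u_l=(2t)^l$, $v_l=(t/2)^l$, $z=tu_b$ makes all listed rows negative. By continuity the game is almost-fair, and only the endpoint $0$ matters.

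The same choice satisfies (6) whenever $s\le t/2$ and $su_b^2\le v_a+\lambda$. Conversely, (6) forces
$$u_b\ge t^b-2\lambda,\qquad v_a\le t^a+2\lambda,\qquad su_b^2\le v_a+\lambda.$$
It follows that
$$\sigma(t,\lambda)\asymp\min\big(t,\ (t^a+\lambda)t^{-2b}\big).$$
When $t^b<4\lambda$, the upper estimate here follows from $\sigma\le t$. Hence
$$\Phi\asymp1+\int_\lambda^\rho\frac{t^{2b+1}}{t^a+\lambda}\,dt.$$
For $a=2b+2$ this has order $\log(1/\lambda)$. Otherwise it has order $\lambda^{-\gamma}$, where $\gamma=1-(2b+2)/a$ can be any rational in $(0,1)$.

This realizes $\log N$ and $N^\theta$ for every rational $\theta\in(0,\frac12)$. Zamir's game [14] realizes $\theta=\frac12$.

### The rates $N^\theta(\log N)^{1-\theta}$

Fix $n\ge2$, put $\gamma=1/(2^n-1)$, and let $q\in[0,1]$. Take a chain of variables that begins with the constant $1$ and ends with the constant $0$. Consecutive entries $x,x'$ are joined by one of two links:

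* $\mathsf S$: the rows $\pm(qx-z)-x'$, with a new variable $z$;
* $\mathsf D$: the row $x-qx'$.

Use the sequence of links $(\mathsf{SDD})^{n-1}\mathsf{DS}$. Setting the first $z$ equal to $q$ and all other variables to zero shows that the game is almost-fair.

*Lower bound on $\sigma$.* Put $e=\lambda^\gamma$. We claim that $s=t^2e/4$ is feasible for every $t\in(0,1]$. This is automatic if $s\le\lambda$. Otherwise $t>2e^{2^{n-1}-1}$.

Set $z=tx$ at every $\mathsf S$ link, and $x'=sx^2$ at every such link except the last. Set $x'=2x/t$ at every $\mathsf D$ link. After $j$ blocks $\mathsf{SDD}$, the variable equals $e^{2^j-1}$. The input of the last link is $x=2e^{2^{n-1}-1}/t<1$, and $sx^2=\lambda$. All variables lie in $[0,1]$ and (6) holds.

*Upper bound on $\sigma$.* Suppose $t\ge\lambda^{1/4}$ and $s=t^2e$ is feasible, with $0<e\le1$. An $\mathsf S$ link forces $sx^2\le x'+\lambda$. A $\mathsf D$ link forces $x\le tx'+\lambda$.

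Let $\xi_j$ be $e$ times the variable after $j$ blocks. Then
$$\xi_0=e,\qquad\xi_{j-1}^2\le\xi_j+3\sqrt{e\lambda},\qquad\xi_{n-1}\le2\sqrt{e\lambda}.$$
Downward induction gives $\xi_j\le3(e\lambda)^{2^{j-n}}$. At $j=0$ this yields $e\le9\lambda^\gamma$. Feasibility is preserved when $s$ decreases, so $\sigma(t,\lambda)\le9t^2\lambda^\gamma$ for small $\lambda$ and $t\ge\lambda^{1/4}$.

Thus $\Phi\asymp\lambda^{-\gamma}\log(1/\lambda)$ at the endpoint $0$. By the lower bound on $\sigma$, a multiple of $\lambda^{-\gamma}q^2$ covers $[\rho,1)$. Hence $\bar V_N\asymp N^\theta(\log N)^{1-\theta}$ with $\theta=2^{-n}$.

This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

Here $K$ is any finite set. Scale payoffs so that $g$ is 1-Lipschitz in $q$ for the Euclidean norm.

### If the manifold exists

We use the Puiseux theorem with parameters [10] in the following form. If $\phi(x,r)$ is bounded and semialgebraic on $B\times(0,r_0)$, with $B$ an open ball, then for some integer $n\ge1$ and some smaller ball $B'$, the map $\phi(x,s^n)$ extends analytically to a neighborhood of $\overline{B'}\times\{0\}$.

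Since $\chi(p,\{0\})=0$, the manifold $M$ has positive dimension. Shrink it so that $\chi(p,T_pM)>c>0$ on $M$, and so that it has a semialgebraic $C^1$ parametrization $\phi_0:B\to M$.

For each $x$, consider the distance from $\phi_0(x)$ to the closed set
$$\{p'\in\Delta:\ \Theta(p',T_{\phi_0(x)}M,r)\ge c\}.$$
This distance is semialgebraic in $r$ and has lower limit $0$, so it tends to $0$. Select a nearest point $\phi(x,r)$ semialgebraically. After shrinking $B$, it is defined for $r$ in a common interval $(0,r_0)$.

Apply the Puiseux theorem. Shrink $B$ again so that each coordinate $\phi_k(x,s^n)$ is either zero or a power of $s$ times a nonvanishing analytic function. Rescale $B$ to the closed unit ball. Uniformly for $x,x'\in B$ and small $r$,
$$D_x\phi(x,r)\to D\phi_0(x),\qquad|D_x^2\phi_k(x,r)|\le C\phi_k(x',r).\tag{14}$$

Fix $N$ and put $W=\bar V_N$ and $F=F_N+W$, so that $0\le F\le W$. The function $F(\phi(x,r))-4W|x|^2$ has a maximizer $x^*$ on $B$ with $|x^*|\le\frac12$. Put $p=\phi(x^*,r)$.

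Since $F$ is Lipschitz and convex, it has a supporting affine function $\ell(q)=\sum_k\ell_kq_k$ at $p$. From $\ell_k\le W$ and $\ell(p)\ge0$ we get $\sum_kp_k|\ell_k|\le2W$. By (14), the second derivatives of $\ell(\phi(x,r))$ in $x$ are $O(W)$.

By maximality of $x^*$, the function $(F-\ell)(\phi(x,r))$ is therefore at most a linear form in $x-x^*$ plus $CW|x-x^*|^2$. It is also nonnegative, so the linear form is zero. Lemma 4(b) now gives $y$ with
$$g(\phi(x,r),y)\le W/N+CW|x-x^*|^2\qquad(x\in B).$$

Let $v\in T_{\phi_0(x^*)}M$ with $|v|\le r$. By (14), there is $x$ with $|x-x^*|=O(r)$ and $\phi(x,r)=p+v+o(r)$. The choice of $\phi$ then implies
$$cr/2\le W/N+C'Wr^2$$
for all $r$ below a threshold independent of $N$. Taking $r=N^{-1/2}$ gives $\bar V_N\gtrsim\sqrt N$. The matching upper bound is from [1].

### If no such manifold exists

**A filtration.** Identify the affine hull $Z_0$ of $\Delta$ with a Euclidean space. Given an algebraic set $Z_j$, let $\operatorname{Reg}Z_j$ be its set of nonsingular points of top dimension. Let $Z_{j+1}$ be the Zariski closure of
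$$(Z_j\setminus\operatorname{Reg}Z_j)\ \cup\ \{p\in\Delta\cap\operatorname{Reg}Z_j:\ \chi(p,T_pZ_j)>0\}.$$
By hypothesis, the second set has empty interior in $\operatorname{Reg}Z_j$. So the dimensions strictly decrease, and the sequence ends with the empty set.

Let $f_{jk}$ be finitely many generators of the ideal of $Z_j$. At each $p\in\Delta\cap(Z_j\setminus Z_{j+1})$, their differentials have common kernel $T_pZ_j$, and $\chi(p,T_pZ_j)=0$.

Define $\psi_\eta$ by $\psi_\eta(0)=\psi_\eta'(0)=0$ and $\psi_\eta''=\mathbf 1_{[-\eta,\eta]}$. Then $|\psi_\eta'|\le\eta$. For a large constant $C$ independent of $\eta$, the function
$$G_{j,\eta}(q)=\sum_k\psi_\eta(f_{jk}(q))+C\eta|q|^2$$
is convex on $\Delta$ and has oscillation $O(\eta)$. Near $Z_j\cap\Delta$ it is smooth, and its Hessian dominates $\sum_kdf_{jk}\otimes df_{jk}$.

**A covering function.** Fix $\varepsilon>0$. We construct
$$G=\varepsilon|q|^2+\sum_jc_jG_{j,\eta_j},\qquad c_j\eta_j=\varepsilon,$$
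so that $\operatorname{osc}G=O(\varepsilon)$. Call $p\in\Delta$ *good* if there are an open ball $O\ni p$, a subspace $T$ and $r_0>0$ such that:

1. $G(q)-\frac12(\varepsilon|q|^2+|q_\perp|^2)$ is convex on $O\cap\Delta$, where $\perp$ denotes projection onto $T^\perp$;
2. $\Theta(p',T,r)\le\varepsilon$ for all $p'\in O\cap\Delta$ and $r<r_0$.

The good points form a relatively open set. Adding convex terms to $G$ preserves goodness.

Start with $G=\varepsilon|q|^2$ and add the other terms in decreasing order of $j$. Suppose all of $Z_{j+1}\cap\Delta$ is good. The points of $Z_j\cap\Delta$ that are not yet good form a compact subset of $Z_j\setminus Z_{j+1}$. Choose $c_j>0$ so that on this set, with $T=T_pZ_j$,
$$c_j\sum_k(df_{jk}(p)v)^2\ge|v_\perp|^2\qquad\text{for all }v.$$
Adding $c_jG_{j,\varepsilon/c_j}$ makes these points good. Indeed, condition 1 follows from continuity of the Hessian, with slack supplied by $\varepsilon|q|^2$. Condition 2 follows from $\chi(p,T_pZ_j)=0$. Eventually all of $\Delta$ is good.

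Cover $\Delta$ by finitely many of the balls $O$, with Lebesgue number $\eta>0$. Put $r=\lambda/(2\varepsilon)$. For $p'\in\Delta^\circ$, choose a ball containing all priors at distance less than $\eta$ from $p'$. For small $\lambda$, condition 2 gives $y$ with
$$g(p'+v,y)\le\varepsilon r+(|v|-r)_++|v_\perp|\le\lambda+\frac{\varepsilon|v|^2+|v_\perp|^2}{2\lambda}.$$
By condition 1, this is the covering inequality for $G/\lambda$ when $|v|<\eta$. When $|v|\ge\eta$, the function $G/\lambda$ exceeds its tangent at $p'$ by at least $\varepsilon\eta^2/\lambda$. For small $\lambda$ this exceeds $\max g$. So $G/\lambda$ $\lambda$-covers all of $\Delta^\circ$ for all small $\lambda$.

**The power saving.** Let $\tilde w(\lambda)\ge w(\lambda)$ be the infimum of the oscillation over functions
$$c|q|^2+\sum_jc_jG_{j,\eta_j},\qquad c,c_j,\eta_j>0,$$
that $\lambda$-cover all of $\Delta^\circ$. This family has finitely many real parameters, so $\tilde w$ is semialgebraic.

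Since $\varepsilon$ was arbitrary, we have shown that $\lambda\tilde w(\lambda)\to0$. Hence $\tilde w(\lambda)=O(\lambda^{-\gamma})$ for some $\gamma\in(0,1)$. By (2), $\bar V_N=O(N^{\gamma/(1+\gamma)})$, and this exponent is less than $\frac12$. ∎
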